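\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}
\begin{document}

\begin{center}
{\Large\bf Solution of Dyson-Schwinger equations for iterated one-loop
integrals at all couplings, by a spectral representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\quad
Broadhurst and Kreimer summed the nestings and chainings of a one-loop
self-energy in Yukawa theory, in terms of the error function, and left
unsolved the corresponding equation of $\phi^3$ theory at $d=6$. We prove
that the scalar equation has exactly one positive solution at every
coupling, and that its propagator and its anomalous dimension are given by
Stieltjes transforms, in the coupling, of probability measures. The divergent
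perturbation series therefore sums to the nonperturbative solution as a
continued fraction with positive rational coefficients. Successive loop
orders give upper and lower bounds, which converge at any coupling, with an
explicit error estimate. We obtain the scalar analogue of the error-function
solution and show that the anomalous dimension grows linearly with the
coupling constant $g$ at large $g$. The proof treats propagator-coupling
duality as a flow of complex couplings and applies to every positive kernel
of finite mean and every positive insertion exponent.

\section{Introduction}

In~\cite{BK}, Broadhurst and Kreimer derived integrodifferential
Dyson-Schwinger equations for all nestings and chainings of a one-loop
self-energy, in Yukawa theory at $d=4$ and in $\phi^3$ theory at $d=6$, with
coupling $a:=g^2/(4\pi)^{d/2}$. They solved the first, finding an anomalous
dimension $\widetilde\gamma$ determined by
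\begin{equation}
\sqrt{a/2\pi}=\exp(p_0^2)\,{\rm erfc}(p_0)\,;\quad
p_0:=(\widetilde\gamma+2)/\sqrt{2a}\,.
\label{erfc}
\end{equation}
For the second they obtained a nonlinear third-order differential equation
and 500 terms of the divergent series
\begin{equation}
\gamma\simeq\sum_{n>0}G_n\frac{(-a)^n}{6^{2n-1}}\,;\quad
G_n=1,\ 11,\ 376,\ 20241,\ \ldots
\label{series}
\end{equation}
Their parametric solution of the scalar problem was only asymptotic, and met
an obstacle at $\gamma=-1$.

Much has since been learnt about the series. The equations were generalized
in~\cite{KY} and solved formally by sums over chord diagrams~\cite{MY} and
tubings~\cite{tub}. The large-order behaviour of~(\ref{series}) was found by
Bellon~\cite{Bel}. Trans-series were developed by Borinsky and
Dunne~\cite{BD} for the Yukawa case, and by Borinsky, Dunne and
Meynig~\cite{BDM} and Borinsky and Broadhurst~\cite{BB} for the scalar case.
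These are expansions at $a=0$. The general theory of differential
equations~\cite{Cos} supplies Borel sums only at sufficiently small coupling,
while the global analysis in~\cite{BKUY} concerns equations of first order.
At strong coupling the scalar problem has rested on numerical resummation, as
in~\cite{exp}. To our knowledge, three questions have remained open.
\begin{enumerate}
\item Does the scalar equation have a solution at every coupling, and only one?
\item Does perturbation theory determine it, with a controlled error, however
large $a$ may be?
\item What takes the place of the error function in~(\ref{erfc})?
\end{enumerate}

All three are settled by a positivity property. We shall prove that the
solution exists, is unique, and has
\begin{equation}
\gamma=-\frac a6\int_0^\infty\frac{\rho(dy)}{1+ay/6}\,;\quad
\int_0^\infty y^n\rho(dy)=\frac{G_{n+1}}{6^n}
\label{main}
\end{equation}
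where $\rho$ is a probability measure. Hence, for every $x:=a/6$ off the
negative real axis,
\begin{equation}
-\gamma=\cfrac{x}{1+\cfrac{b_1x}{1+\cfrac{b_2x}{1+\cdots}}}
\label{cf}
\end{equation}
with positive rational coefficients
$b_j=\frac{11}{6},\frac{85}{22},\frac{16255}{3366},\ldots$, of which the first
$N-1$ are fixed by $N$ loops. If $F_N$ is the corresponding convergent, then
for all $a>0$ and $n\ge1$
\begin{equation}
F_{2n}<-\gamma<F_{2n+1}\,;\quad
-\gamma-F_{2n}\le\frac{7a}{L_n(-3/(2a))^2}
\label{bounds}
\end{equation}
where $L_n$ is the Laguerre polynomial.

There is a precedent in the Yukawa case. Its perturbative integers count
connected chord diagrams, and Belinschi, Bo\.zejko, Lehner and
Speicher~\cite{BBLS} showed that these are moments, by proving that the
Gaussian distribution is freely infinitely divisible. They used a Riccati
equation, for which no scalar analogue is known, and asked whether their
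result belongs to a broader theory. Our argument needs no differential
equation for $\gamma$. It covers all positive kernels, of which the
exponential one returns the Gaussian. The strategy of deducing Pad\'e
convergence from the sign of an imaginary part goes back to work on the
anharmonic oscillator~\cite{LMSW}. Stieltjes properties in the coupling have
lately been studied in zero dimensions~\cite{FGL} and in planar
supersymmetric Yang-Mills theory~\cite{Hae}.

Sect.~2 sets up the equations and estimates their perturbative coefficients.
Sect.~3 proves the spectral representation. Sect.~4 derives the continued
fraction, the parametric solution and the strong-coupling law.

\section{Dyson-Schwinger equations with positive kernels}

\subsection{The two problems and their generalization}

The nonperturbative problems are Eqs.~(14) and~(18) of~\cite{BK}, namely
\begin{equation}
q^6\frac{d\widetilde\Sigma(q^2)}{dq^2}
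=a\int_0^{q^2}\frac{y\,dy}{1-\widetilde\Sigma(y)}\,;\qquad
q^8\frac{d\Sigma(q^2)}{dq^2}
=\frac a2\int_0^{q^2}\frac{(q^2-y)^2\,dy}{1-\Sigma(y)}
\label{BKeq}
\end{equation}
for self-energies that are regular on $0<q^2\le\mu^2$ and vanish at
$q^2=\mu^2$. Let $t:=\log(\mu^2/q^2)$, let $H(t)$ stand for
$1-\widetilde\Sigma$ or $1-\Sigma$, and substitute $y=q^2e^{-s}$. Both
equations become cases of
\begin{equation}
H'(t)=x\int_0^\infty\frac{K(ds)}{H(t+s)^\eta}\quad(t\ge0)\,;\qquad H(0)=1
\label{DS}
\end{equation}
where $K$ is a probability measure on $(0,\infty)$ and $\eta>0$. They have
$\eta=1$ and
\begin{align}
\mbox{Yukawa:}\quad&x=a/2\,,\quad K(ds)=2e^{-2s}\,ds\,;\label{KY}\\
\mbox{scalar:}\quad&x=a/6\,,\quad K(ds)=3e^{-s}(1-e^{-s})^2\,ds\,.\label{KS}
\end{align}
A solution will mean a positive $C^1$ function on $[0,\infty)$. Its anomalous
dimension is $\gamma=-H'(0)$. Note that~(\ref{DS}) is not an initial-value
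problem, since $H'(t)$ depends on all later values of $H$. We write
\begin{equation}
\sigma:=\eta+1\,;\quad k_j:=\frac1{j!}\int s^jK(ds)
\end{equation}
and always assume that $k_1<\infty$. In the scalar case
\begin{equation}
\sum_{j\ge0}k_j\theta^j=\prod_{r=1}^3\frac1{1-\theta/r}\,;\quad
k_j=3-\frac3{2^j}+\frac1{3^j}\le\Bigl(\frac{11}6\Bigr)^j.
\label{kj}
\end{equation}
Any finite product of such factors, with positive numbers $r$, likewise comes
from a positive kernel, namely a convolution of exponentials.

\subsection{The duality as a fixed-point problem}

The propagator-coupling duality of~\cite{BK} recovers the momentum dependence
from the anomalous dimension. We apply it to a trial function $\varphi$, in
place of $-\gamma$. Define $\ell_t(x)=\ell^\varphi_t(x)$ and a running
coupling $X_t(x)$ by
\begin{equation}
\frac{d\ell_t}{dt}=\varphi(X_t)\,;\quad X_t:=xe^{-\sigma\ell_t}\,;\quad
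\ell_0=0\,.
\label{flow}
\end{equation}
Uniqueness for this ordinary differential equation gives
\begin{equation}
\ell_{t+s}(x)=\ell_t(x)+\ell_s(X_t(x))\,.
\label{coc}
\end{equation}
Inserting the resulting propagator in the loop gives a new trial function
\begin{equation}
(T\varphi)(x):=x\int K(ds)\exp\bigl(-\eta\,\ell^\varphi_s(x)\bigr)\,.
\label{T}
\end{equation}
If $Tf=f$, then $H(t):=\exp\ell^f_t(x)$ solves~(\ref{DS}), since
by~(\ref{coc})
\begin{equation}
H'(t)=H(t)f(X_t)=H(t)\,\frac{x}{H(t)^\sigma}\int K(ds)
\frac{H(t)^\eta}{H(t+s)^\eta}=x\int\frac{K(ds)}{H(t+s)^\eta}\,.
\label{solves}
\end{equation}
This holds for functions and, if all $k_j$ are finite, for formal series in $x$.

\subsection{Multiloop coefficients}

Suppose that all $k_j$ are finite. Then~(\ref{DS}) has a unique formal
solution, each order in $x$ being a polynomial in $t$ determined by lower
orders. We write its expansions as
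\begin{equation}
-\gamma\simeq x\sum_{n\ge0}c_n(-x)^n\,;\quad
H(t)^{-\eta}\simeq\sum_{n\ge0}m_n(t)(-x)^n
\end{equation}
so that $c_0=1$, and $c_n=G_{n+1}/6^n$ in the scalar case. The recursion
of~\cite{BK,KY} takes the form
\begin{equation}
(\Theta v)_n:=\sum_{i=0}^{n-1}(\eta+\sigma i)\,v_i\,c_{n-1-i}\,;\quad
m(t)=\sum_{j\ge0}\frac{t^j}{j!}\Theta^j\e\,;\quad
c=\sum_{j\ge0}k_j\Theta^j\e
\label{rec}
\end{equation}
with $\e:=(1,0,0,\ldots)$. Here $(\Theta^j\e)_n$ vanishes for $j>n$ and is a
polynomial in $c_0,\ldots,c_{n-1}$ with non-negative coefficients.

To verify~(\ref{rec}), let its last equation define $c$ and put
$\varphi=x\sum c_n(-x)^n$. Differentiating~(\ref{coc}) at $t=0$ shows that
$W:=\exp(-\eta\ell_s(x))$ obeys
$\partial_sW=-\varphi(x)(\eta+\sigma x\partial_x)W$. This operator acts as
$\Theta$ on coefficients of $(-x)^n$, so those of $W$ are $\exp(s\Theta)\e$.
The definition of $c$ then says that $T\varphi=\varphi$, and~(\ref{solves})
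identifies $\exp\ell_t$ with the formal solution.

Now suppose that $k_j\le M^j$ for all $j$. By induction $c_n\le\bar c_n$,
where $\bar c$ solves~(\ref{rec}) with $k_j$ replaced by $M^j$. That means
$\bar c=\e+M\bar\Theta\bar c$, with $\bar\Theta$ built from $\bar c$.
Symmetrizing in $i\leftrightarrow n-1-i$, we find for $n\ge1$
\[
\bar c_n=M\Bigl(\eta+\frac{\sigma(n-1)}2\Bigr)
\sum_{i=0}^{n-1}\bar c_i\bar c_{n-1-i}
\le Bn\sum_{i=0}^{n-1}\bar c_i\bar c_{n-1-i}\,;\quad
B:=M\max\Bigl(\eta,\frac\sigma2\Bigr).
\]
The solution of $d_n=n\sum_{i<n}d_id_{n-1-i}$ with $d_0=1$ counts connected
diagrams with $n+1$ chords~\cite{NW}, so $d_n\le(2n+1)!!$. Since
$\bar c_n\le B^nd_n$ and $t^j/j!\le e^{t/M}M^j$, we obtain
\begin{equation}
c_n\le B^n(2n+1)!!\,;\quad m_n(t)\le e^{t/M}B^n(2n+1)!!\,.
\label{upper}
\end{equation}
In the scalar case $B=11/6$. In the other direction, single terms
of~(\ref{rec}) give, for $n\ge2$,
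\begin{equation}
c_n\ge k_2\,\eta\,(\eta+\sigma(n-1))\,c_{n-2}\,;\quad
m_n(t)\ge t\,\eta\,c_{n-1}\,.
\label{lower}
\end{equation}

\subsection{Growth of the scalar integers}

For the scalar kernel we can sharpen~(\ref{upper}) to
\begin{equation}
G_n=S\,12^n\,\Gamma\Bigl(n+\frac{23}{12}\Bigr)\bigl(1+O(1/n)\bigr)\,;\quad S>0\,.
\label{growth}
\end{equation}
This law is known from a consistency argument in~\cite{Bel} and from the
trans-series and high-precision numerical analyses of~\cite{BDM,BB}. We give
a proof, including the non-vanishing of $S$, because it governs our estimate
of the rate of convergence.

Let $v:=\sum_j\Theta^j\e$ and $w:=\sum_j2^{-j}\Theta^j\e$. From~(\ref{kj}),
\begin{equation}
w_n\le v_n\le c_n\le3v_n\,;\quad 3v_n-c_n\le3w_n
\label{vw}
\end{equation}
while $v=\e+\Theta v$ and $w=\e+\frac12\Theta w$ give
\begin{equation}
v_{n+1}=\sum_{i=0}^n(2i+1)v_ic_{n-i}\,;\quad
2w_{n+1}=\sum_{i=0}^n(2i+1)w_ic_{n-i}\,.
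\label{vrec}
\end{equation}
In particular $v_{n+1}\ge(2n+1)v_n$. Together with~(\ref{upper}), this gives,
for $2\le i\le n/2$,
\[
\frac{v_iv_{n-i}}{v_n}\le\prod_{l=1}^i\frac{11}6\,\frac{2l+1}{2n-2i+2l-1}
\le\prod_{l=1}^i\frac{11}6\,\frac{2l+1}{n+2l-1}\,.
\]
The first two factors are $O(1/n)$, those with $l\le i-2$ are below $11/12$,
and none exceeds $11/6$. Hence $\sum_{i=2}^{n-2}v_iv_{n-i}=O(v_n/n^2)$. The
terms with $1\le i\le n-2$ in~(\ref{vrec}) thus contribute $O(v_n/n)$, leaving
\begin{equation}
v_{n+1}=(2n+1)v_n+\tfrac{11}6(2n-1)v_{n-1}+c_n+O(v_n/n)\,.
\label{three}
\end{equation}
It follows first that $v_{n+1}=(2n+1)v_n+O(v_n)$, and so
$(2n-1)v_{n-1}=v_n(1+O(1/n))$. Next, $w\le v$ gives
$2w_{n+1}\le(2n+1)w_n+O(v_n)$. Hence $2w_{n+1}/v_{n+1}\le w_n/v_n+O(1/n)$,
which iterates to $w_n/v_n=O(1/n)$. By~(\ref{vw}), $c_n=3v_n(1+O(1/n))$.
Returning to~(\ref{three}), we find
\[
v_{n+1}/v_n=2n+1+\tfrac{11}6+3+O(1/n)
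=2\bigl(n+\tfrac{35}{12}\bigr)\bigl(1+O(1/n^2)\bigr)\,.
\]
A product of positive factors $1+O(1/n^2)$ converges to a positive limit, with
error $O(1/n)$. With $G_n=6^{n-1}c_{n-1}$, this proves~(\ref{growth}).

\section{The nonperturbative solution {\sl via} complex couplings}

\subsection{Spectral representation}

Let $\Omega:=\mathbb{C}\setminus(-\infty,0]$ and let $\B$ be the set of functions
\begin{equation}
\varphi(x)=x\int\frac{\nu(dy)}{1+xy}\,;\quad x\in\Omega
\label{class}
\end{equation}
with $\nu$ a probability measure on $[0,\infty)$. They increase on the
positive axis, where $0<\varphi(x)\le x$, and are uniformly bounded on each
compact subset of $\Omega$. The representation theorem for complete Bernstein
functions~\cite[Theorem~6.2]{SSV} gives a test for membership:
\begin{quote}
$(*)$\quad $\varphi\in\B$ if and only if $\varphi$ is holomorphic on $\Omega$
and non-negative for $x>0$, $\im\varphi\ge0$ for $\im x>0$, and
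$\varphi(x)/x\to1$ as $x\downarrow0$.
\end{quote}

The mechanism is as follows. If $\im\varphi\ge0$ in the upper half-plane, then
a complex coupling turns towards the positive axis as it runs into the
infrared, and never crosses it. The integrand of~(\ref{T}) is the weighted
geometric mean $x^{1/\sigma}X_s^{\eta/\sigma}$ of the couplings at two scales,
so it also lies in the upper half-plane. A positive kernel keeps it there.
This leads to

\medskip\noindent{\bf Theorem 1}: {\sl Let $\eta>0$ and let $K$ be a
probability measure on $(0,\infty)$ with $k_1<\infty$.
\begin{enumerate}
\item[(a)] For each $x>0$, Eq.~(\ref{DS}) has exactly one solution. With
$f(x):=-\gamma$, it obeys the duality $d\log H/dt=f(x/H^\sigma)$.
\item[(b)] There are probability measures $\rho$ and $\rho_t$ on $[0,\infty)$
such that, for all $x>0$ and $t\ge0$,
\[
f(x)=x\int\frac{\rho(dy)}{1+xy}\,;\quad
H(t)^{-\eta}=\int\frac{\rho_t(dy)}{1+xy}\,.
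\]
\item[(c)] If all $k_j$ are finite, the moments of $\rho$ and $\rho_t$ are the
perturbative coefficients $c_n$ and $m_n(t)$.
\end{enumerate}}

\subsection{Proof of the representation}

Two propositions are needed, one for complex and one for real couplings. The
first uses a flow in a half-plane, of the kind that underlies monotone
convolution semigroups~\cite{Mur}.

\medskip\noindent{\bf Prop.~1}: {\sl Let $\varphi\in\B$. Then $\ell_t(x)$
exists for all $t\ge0$ and $x\in\Omega$, and both $x\exp(-\eta\ell_t(x))$ and
$T\varphi$ belong to $\B$. For $x>0$ we have
$x(1-\eta k_1x)\le(T\varphi)(x)\le x$.}

\medskip\noindent Proof: The running coupling obeys
$dX/dt=-\sigma X\varphi(X)$. The variable $\zeta:=X^{-1/2}$ maps $\Omega$ onto
the right half-plane, where this equation reads
\begin{equation}
\frac{d\zeta}{dt}=\frac\sigma2\int\frac{\nu(dy)}{\zeta+y/\zeta}\,.
\label{zeta}
\end{equation}
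As $\re(\zeta+y/\zeta)\ge\re\zeta$, the integral has positive real part and
modulus at most $1/\re\zeta$. Thus $\re\zeta_t$ increases and the speed stays
bounded. So $\zeta_t$ exists for all $t\ge0$ and depends holomorphically on
$x$. The same is true of $\ell_t=\int_0^t\varphi(X_\tau)d\tau$, which
solves~(\ref{flow}). Moreover
\begin{equation}
|xe^{-\eta\ell_t}|=|x|^{1/\sigma}|X_t|^{\eta/\sigma}
\le|x|^{1/\sigma}(\re x^{-1/2})^{-2\eta/\sigma}
\end{equation}
uniformly in $t$, so $T\varphi$ is holomorphic on $\Omega$.

Let $\im x>0$. The complex conjugate of a trajectory is a trajectory, and
distinct trajectories do not meet, so $X_t$ is never real. It therefore stays
in the upper half-plane, where $\im\varphi\ge0$. Hence $\im\ell_t\ge0$ and, by
continuity, $\arg X_t=\arg x-\sigma\im\ell_t>0$. Since $0<\eta<\sigma$,
\begin{equation}
0<\arg x-\eta\im\ell_t\le\arg x<\pi\,.
\label{arg}
\end{equation}
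So $xe^{-\eta\ell_t}$ has positive imaginary part, and so does its average
$T\varphi$.

For $x>0$ we have $0\le\ell_t\le xt$, whence
$1-\eta xt\le e^{-\eta\ell_t}\le1$. This gives the stated bounds and the
remaining conditions of~$(*)$. $\Box$

\medskip\noindent{\bf Prop.~2}: {\sl Let $\varphi\in\B$, $x>0$ and
$\delta\ge0$, and let $h$ be a real $C^1$ function on $[0,t]$ with $h(0)=0$.
If $h'\le\varphi(xe^{-\sigma h})+\delta$, then
$h(t)\le\ell^\varphi_t(x)+\delta t$. If $h'\ge\varphi(xe^{-\sigma h})-\delta$,
then $h(t)\ge\ell^\varphi_t(x)-\delta t$. Consequently, for
$\varphi,\psi\in\B$,}
\begin{equation}
|(T\varphi-T\psi)(x)|\le\eta k_1x\sup_{0<\xi\le x}|\varphi(\xi)-\psi(\xi)|\,.
\label{lip}
\end{equation}

\noindent Proof: The function $\varphi(xe^{-\sigma h})$ decreases with $h$.
Under the first hypothesis, $h-\ell$ therefore has derivative at most $\delta$
wherever it is positive. As it starts at zero, it is at most $\delta t$. The
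second case is the same, with $\ell-h$. Now take $h=\ell^\psi(x)\ge0$ and let
$\delta$ be the supremum in~(\ref{lip}). Then
$|\ell^\varphi_s-\ell^\psi_s|\le\delta s$, so the two integrands in~(\ref{T})
differ by at most $\eta\delta s$. $\Box$

\medskip We now prove Theorem~1, in three steps.

\medskip\noindent{\sl Existence.} Let $f_1(x):=x$ and $f_{n+1}:=Tf_n$. By
Prop.~1, every $f_n$ lies in $\B$. Choose $x_0>0$ with $\eta k_1x_0<1$.
By~(\ref{lip}), $T$ is a contraction for the supremum norm on $(0,x_0]$, so
$f_n$ converges there. Since $\B$ is locally bounded, Vitali's theorem extends
this to locally uniform convergence on the whole of $\Omega$. The limit $f$
inherits the sign conditions of~$(*)$ and the bounds of Prop.~1, so $f\in\B$.
As $0<f_n(\xi)\le\xi$, the convergence is uniform on every interval $(0,x]$,
and~(\ref{lip}) gives $Tf=f$ for all $x>0$. By~(\ref{solves}),
$H=\exp\ell^f_t$ is a solution, with $H'(0)=f(x)$. It obeys the duality by
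construction, and (b) follows from $f\in\B$ and Prop.~1.

\medskip\noindent{\sl Uniqueness.} Let $H$ be any solution at a given $x>0$.
Put $h:=\log H$ and $Y_t:=xe^{-\sigma h(t)}$. Then~(\ref{DS}) reads
\begin{equation}
h'(t)=Y_t\int K(ds)\exp\bigl(-\eta[h(t+s)-h(t)]\bigr)\,.
\label{hY}
\end{equation}
Thus $h$ increases, and so $h'(t)\le Y_t=f_1(Y_t)$. Suppose that
$h'(t)\le f_n(Y_t)$ for all $t\ge0$. Applying Prop.~2 at coupling $Y_t$ to the
function $s\mapsto h(t+s)-h(t)$, we get $h(t+s)-h(t)\le\ell^{f_n}_s(Y_t)$.
Then~(\ref{hY}) gives $h'(t)\ge f_{n+1}(Y_t)$ for all $t\ge0$. The same
argument works with the inequalities reversed. By induction,
\[
f_{2n}(Y_t)\le h'(t)\le f_{2n+1}(Y_t)\,.
\]
Letting $n\to\infty$, we obtain $h'=f(xe^{-\sigma h})$ and hence
$h(t)=\ell^f_t(x)$.

\medskip\noindent{\sl Moments.} If a measure $\nu$ on $[0,\infty)$ has finite
moments $\nu_0,\ldots,\nu_{n-1}$, then
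\begin{equation}
\int\frac{\nu(dy)}{1+xy}-\sum_{i<n}\nu_i(-x)^i
=(-x)^n\int\frac{y^n\nu(dy)}{1+xy}\,.
\label{rem}
\end{equation}
By induction and monotone convergence, the transform has an expansion
$\sum_{i\le n}d_i(-x)^i+o(x^n)$ as $x\downarrow0$ if and only if
$d_0,\ldots,d_n$ are the first moments of $\nu$.

Suppose that $\rho$ has moments $c_0,\ldots,c_{n-1}$, as is true for $n=1$.
Then $f=P+o(x^n)$, with $P(x):=x\sum_{i<n}c_i(-x)^i$. Fix $t$. For small $x$,
the flow $\ell^P_\tau(x)$ exists on $0\le\tau\le t$, is analytic in $x$ and is
uniformly $O(x)$. Up to order $x^n$ its Taylor series is the formal flow of
Sect.~2.3, which to that order involves only $c_0,\ldots,c_{n-1}$. Prop.~2,
with $\varphi=f$ and $h=\ell^P$, gives $\ell^f_t-\ell^P_t=o(x^n)$. Hence
\[
H(t)^{-\eta}=\sum_{i\le n}m_i(t)(-x)^i+o(x^n)
\]
and $\rho_t$ has moments $m_0(t),\ldots,m_n(t)$. Now apply~(\ref{rem}) to both
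sides of $f(x)/x=\int K(dt)H(t)^{-\eta}$. Since $c_i=\int K(dt)\,m_i(t)$,
by~(\ref{rec}), the polynomial parts cancel, leaving
\[
\int\frac{y^n\rho(dy)}{1+xy}=\int K(dt)\int\frac{y^n\rho_t(dy)}{1+xy}\,.
\]
As $x\downarrow0$, monotone convergence shows that the $n$-th moment of $\rho$
is $\int K(dt)\,m_n(t)=c_n$. This completes the induction. $\Box$

\section{Summation at all couplings}

\subsection{The continued fraction}

We can now recover the solution from its perturbation series.

\medskip\noindent{\bf Theorem 2}: {\sl Suppose that $k_j\le M^j$ for all $j$.
\begin{enumerate}
\item[(a)] The series for $-\gamma$ has a continued fraction~(\ref{cf}) with
all $b_j>0$. Its convergents $F_1=x$, $F_2=x/(1+b_1x),\ldots$ tend to $f$
locally uniformly on $\Omega$, and for $x>0$
\[
F_2<F_4<\cdots<f<\cdots<F_3<F_1\,.
\]
The same holds for the series of $xH(t)^{-\eta}$, at each $t>0$.
\item[(b)] Let $E(\lambda):=\int e^{\lambda y}\rho(dy)$. Then
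$E(\lambda)\le(1-2B\lambda)^{-3/2}$ for $0<\lambda<1/(2B)$, and for all
$x,\lambda>0$
\begin{equation}
f(x)-F_{2n}(x)\le\frac{x\,E(\lambda)}{L_n(-\lambda/x)^2}\,.
\label{err}
\end{equation}
\item[(c)] The series is Borel summable to $f(x)$ for every $x$ with $\re x>0$.
\end{enumerate}}

\noindent Proof: We use the theorem of Stieltjes and
Carleman~\cite[Chapter~5]{BGM}. It states that if $d_n$ are the moments of a
positive measure on $[0,\infty)$ with infinite support, and
$\sum d_n^{-1/(2n)}=\infty$, then $\sum d_n(-x)^n$ has a continued fraction of
this type with positive coefficients. The convergents tend to the transform of
the measure, locally uniformly on $\Omega$, and monotonically from alternate
sides for $x>0$. Theorem~1 supplies the measures. By~(\ref{lower}) their
moments grow faster than any exponential, so their supports are unbounded.
By~(\ref{upper}) the sums diverge. This proves (a).

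The bound on $E(\lambda)=\sum c_n\lambda^n/n!$ is the sum of~(\ref{upper}).
Next, $F_{2n}/x$ is the transform of the $n$-point Gauss quadrature
$\rho^{(n)}$ of $\rho$, a positive measure on $(0,\infty)$ with the same
moments up to order $2n-1$. Let $Q(y):=L_n(\lambda y)/L_n(-\lambda/x)$. Since
$Q(-1/x)=1$, the quotient $(1-Q(y)^2)/(1+xy)$ is a polynomial of degree
$2n-1$, on which the two measures agree. Hence
\[
\frac{f(x)-F_{2n}(x)}x=\int\frac{Q(y)^2}{1+xy}\,(\rho-\rho^{(n)})(dy)
\le\int Q(y)^2\rho(dy)\,.
\]
The inequality $|L_n(\xi)|\le e^{\xi/2}$, for
$\xi\ge0$~\cite[Eq.~(7.21.3)]{Sze}, gives~(\ref{err}).

Finally, the Borel transform $\sum c_n(-\tau)^n/n!$ equals
$\int e^{-\tau y}\rho(dy)$ near $\tau=0$. This integral continues it to
$\re\tau>-1/(2B)$ and lies between 0 and 1 for $\tau\ge0$. Its integral
against $e^{-\tau/x}d\tau$ is $f(x)$, by Fubini's theorem. $\Box$

\medskip In the scalar case, the $b_j$ are rational functions of the $c_n$,
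beginning with
\[
b_1=c_1\,;\quad b_2=\frac{c_2-c_1^2}{c_1}\,;\quad
b_3=\frac{c_1c_3-c_2^2}{c_1(c_2-c_1^2)}
\]
from which~(\ref{series}) gives the values below~(\ref{cf}). The choice
$\lambda=1/4$ has $E\le12^{3/2}<42$ and proves~(\ref{bounds}). Thanks
to~(\ref{growth}), $E(\lambda)$ is in fact finite for every $\lambda<1/2$.
Perron's formula $\log L_n(-\xi)\sim2\sqrt{n\xi}$, at fixed
$\xi>0$~\cite[Theorem~8.22.3]{Sze}, then bounds the error at a large even
number $N$ of loops, and any fixed $a>0$, by
\begin{equation}
|\gamma+F_N|\le\exp\Bigl(-(1-o(1))\sqrt{24N/a}\Bigr)\,.
\label{rate}
\end{equation}

\subsection{Strong coupling}

From now on $\eta=1$. Let $z:=x^{-1/2}$ and $u(z):=zf(z^{-2})=-\gamma/\sqrt x$.
The flow~(\ref{zeta}) is $\zeta_t(z)=zH(t)$, and the fixed-point equation becomes
\begin{equation}
\frac{d\zeta_t}{dt}=u(\zeta_t)\,;\quad\zeta_0=z\,;\quad
u(z)=\int\frac{K(ds)}{\zeta_s(z)}\,.
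\label{u}
\end{equation}
Since $\zeta_s(z)$ increases with $z>0$, the function $u$ decreases. Let
$u_0:=\lim_{z\downarrow0}u(z)$.

\medskip\noindent{\bf Prop.~3}: {\sl If $J:=\int K(ds)/s$ is finite, then
$\sqrt J\le u_0\le J\sqrt{k_1}+1/(2\sqrt{k_1})$.}

\medskip\noindent Proof: As $u$ decreases, $\zeta_s\le z+su(z)$. With Jensen's
inequality,
\begin{equation}
u(z)\ge\int\frac{K(ds)}{z+su(z)}\ge\frac1{z+k_1u(z)}\,.
\label{jensen}
\end{equation}
It follows that $1/u(z)\le z+\sqrt{k_1}$: this comes from~(\ref{jensen}) if
$u\le1/\sqrt{k_1}$ and is trivial otherwise. Therefore
$s=\int_z^{\zeta_s}d\zeta/u(\zeta)\le\frac12\zeta_s^2+\sqrt{k_1}\,\zeta_s$, which gives
\[
\frac1{\zeta_s}\le\frac{\sqrt{k_1+2s}+\sqrt{k_1}}{2s}
\le\frac{\sqrt{k_1}}s+\frac1{2\sqrt{k_1}}\,.
\]
Integration against $K$ gives the upper bound. The first inequality
of~(\ref{jensen}) implies $u_0\ge\int K(ds)/(z+su_0)$, and $z\downarrow0$
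gives the lower bound. $\Box$

\medskip For the scalar kernel, Frullani's integral gives $J=3\log(4/3)$, and
$k_1=11/6$. So $-\gamma/\sqrt{a}$ increases to a finite limit:
\begin{equation}
\gamma\sim-u_0\sqrt{a/6}\quad(a\to\infty)\,;\quad 0.92<u_0<1.54\,.
\label{strong}
\end{equation}
By contrast, the rainbow approximation quoted in~\cite{BK} grows only like
$a^{1/4}$.

The flow~(\ref{u}) may also be run backwards, to $q^2>\mu^2$,
where~(\ref{solves}) continues to hold. As $u$ decreases, $\zeta$ reaches zero
in a finite time. The solution thus ends at a Landau pole $q^2=\Lambda^2$, with
$\log(\Lambda^2/\mu^2)=\int_0^zd\zeta/u(\zeta)\le1/|\gamma|$.

\subsection{Exact parametric solution}

Fix $r>0$ and introduce the parameter
\begin{equation}
p(z):=z-\frac{u(z)}r=\frac{\gamma+r}{r\sqrt x}\,.
\label{p}
\end{equation}
This is the parameter of~\cite{BK}, if we take $r=2$ in the Yukawa case and
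$r=1$ in the scalar case. Since $p'(z)\ge1$, it is a real-analytic bijection
from $(0,\infty)$ onto $(-u_0/r,\infty)$. We may therefore define a
real-analytic function on the latter interval by $\alpha(p(z)):=1/z$. Along
the flow, $\zeta=1/\alpha$ and $u=r(1/\alpha-p)$, so~(\ref{u}) integrates to
\begin{equation}
\sqrt x=\alpha(p_0)\,;\quad H=\frac{\sqrt x}{\alpha(p)}\,;\quad
\log\frac{\mu^2}{q^2}=\frac1r\int_{p_0}^p
\frac{\alpha'(s)\,ds}{\alpha(s)(s\alpha(s)-1)}
\label{par}
\end{equation}
with $p_0:=(\gamma+r)/(r\sqrt x)$. It remains to identify $\alpha$.

\medskip\noindent{\bf Prop.~4}: {\sl There is a symmetric, freely infinitely
divisible probability measure $\omega$ on $\mathbb{R}$ such that, for $p>0$,}
\begin{equation}
\alpha(p)=\int\frac{p\,\omega(dy)}{p^2+y^2}\,.
\label{omega}
\end{equation}

\noindent Proof: We use a theorem of Bercovici and
Voiculescu~\cite[Theorem~5.10]{BV}. A holomorphic map $\Phi$ from the upper to
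the lower half-plane, with $\Phi(\xi)/\xi\to0$ as $\xi\to\infty$
non-tangentially, is the Voiculescu transform of a unique probability measure
$\omega$, which is freely infinitely divisible. In particular,
\begin{equation}
\int\frac{\omega(dy)}{\xi+\Phi(\xi)-y}=\frac1\xi
\label{voi}
\end{equation}
for $\xi=iz$ with large $z>0$. By Theorem~1, the function
\[
\Phi(\xi):=\frac1r\int\frac{\rho(dy)}{\xi-y/\xi}
\]
meets these conditions, since $\im(\xi-y/\xi)\ge\im\xi$. The measure is
symmetric, because $\Phi(-\bar\xi)=-\overline{\Phi(\xi)}$. As
$iz+\Phi(iz)=ip(z)$, Eq.~(\ref{voi}) is~(\ref{omega}) at large $p$. Both sides
of~(\ref{omega}) are real-analytic for $p>0$, so they agree there. $\Box$

\medskip The moments of $\omega$ follow from the expansion of
$p\alpha(p)=1+\gamma/r$ in powers of $1/p^2$, by~(\ref{rem}). In the Yukawa
case, Eq.~(5) of~\cite{BK} gives even moments $(2n-1)!!/2^n$. So $\omega$ is
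Gaussian, $\alpha(p)=\sqrt\pi\exp(p^2)\,{\rm erfc}(p)$, and we recover
both~(\ref{erfc}) and the theorem of~\cite{BBLS} on the Gaussian. In the
scalar case we obtain
\begin{equation}
\sqrt{a/6}=\int\frac{p_0\,\omega(dy)}{p_0^2+y^2}\,;\quad
p_0:=(\gamma+1)\sqrt{6/a}>0
\label{scalarpar}
\end{equation}
where the $2n$-th moment of $\omega$ is $6^{1-n}A_n$, for $n\ge1$, and
$A_n=1,23,\ldots$ are the integers of the asymptotic solution in Sect.~2.4
of~\cite{BK}. By~(\ref{main}) and~(\ref{strong}), $\gamma$ decreases strictly
from 0 to $-\infty$, so it passes through $-1$ exactly once. There $p_0$
changes sign. At stronger couplings~(\ref{par}) holds with the analytic
continuation of the integral, which we have shown to exist for all $p>-u_0$.

\section{Conclusions}

The three questions of Sect.~1 have the following answers.

\medskip\noindent 1.~The scalar equation in~(\ref{BKeq}) has exactly one
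solution with $1-\Sigma>0$ on $0<q^2\le\mu^2$, for each $a>0$. It is
holomorphic in the cut $a$-plane and obeys propagator-coupling duality as an
identity between functions.

\medskip\noindent 2.~Perturbation theory determines it at every coupling, by
the continued fraction~(\ref{cf}) or by Borel summation. The convergents give
the two-sided bounds~(\ref{bounds}), with the error estimate~(\ref{rate}). No
singularity occurs at $\gamma=-1$, and at strong coupling $\gamma$
obeys~(\ref{strong}).

\medskip\noindent 3.~The Gaussian behind the error function is replaced by the
freely infinitely divisible law in~(\ref{scalarpar}). Such a law exists for
every positive kernel of finite mean. We have not expressed the scalar one, or
the constants $u_0$ and $S$, in terms of classical special functions.

\medskip We close with the scope of the method. In~\cite{BK}, the presence of
several insertion places was singled out as the main difficulty of the general
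case. That alone does not obstruct our argument. Replace $H(t+s)^{-\eta}$
in~(\ref{DS}) by a finite product $\prod_iH(t+s_i)^{-\eta_i}$, with $\eta_i>0$
and $\sum_i\eta_i=\eta$, averaged over a probability measure on $s_i>0$ with
finite means. Then $\eta\ell_s$ becomes $\sum_i\eta_i\ell_{s_i}$,
Eq.~(\ref{arg}) still holds, and the proofs of parts (a) and (b) of Theorem~1
go through. What we do need is that the differentiated equation has a positive
kernel and involves only momenta below $q^2$. When both propagators of the
scalar loop are dressed, higher momenta enter, and Borel singularities are
found on the positive axis as well~\cite{Bel}. A representation~(\ref{main})
is then not to be expected, and that problem remains open.

\begin{thebibliography}{99}\raggedright

\bibitem{BK} D.~J.~Broadhurst and D.~Kreimer, {\sl Exact solutions of
Dyson-Schwinger equations for iterated one-loop integrals and
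propagator-coupling duality}, Nucl.\ Phys.\ B600 (2001) 403, hep-th/0012146.

\bibitem{KY} D.~Kreimer and K.~Yeats, {\sl An \'etude in non-linear
Dyson-Schwinger equations}, Nucl.\ Phys.\ Proc.\ Suppl.\ 160 (2006) 116,
hep-th/0605096.

\bibitem{MY} N.~Marie and K.~Yeats, {\sl A chord diagram expansion coming from
some Dyson-Schwinger equations}, arXiv:1210.5457.

\bibitem{tub} P.-H.~Balduf, A.~Cantwell, K.~Ebrahimi-Fard, L.~Nabergall,
N.~Olson-Harris and K.~Yeats, {\sl Tubings, chord diagrams, and
Dyson-Schwinger equations}, arXiv:2302.02019.

\bibitem{Bel} M.~P.~Bellon, {\sl An efficient method for the solution of
Schwinger-Dyson equations for propagators}, Lett.\ Math.\ Phys.\ 94 (2010) 77,
arXiv:1005.0196.

\bibitem{BD} M.~Borinsky and G.~V.~Dunne, {\sl Non-perturbative completion of
Hopf-algebraic Dyson-Schwinger equations}, Nucl.\ Phys.\ B957 (2020) 115096,
arXiv:2005.04265.

\bibitem{BDM} M.~Borinsky, G.~V.~Dunne and M.~Meynig, {\sl Semiclassical
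trans-series from the perturbative Hopf-algebraic Dyson-Schwinger equations:
$\phi^3$ QFT in 6 dimensions}, SIGMA 17 (2021) 087, arXiv:2104.00593.

\bibitem{BB} M.~Borinsky and D.~Broadhurst, {\sl Resonant resurgent
asymptotics from quantum field theory}, Nucl.\ Phys.\ B981 (2022) 115861,
arXiv:2202.01513.

\bibitem{Cos} O.~Costin, {\sl Asymptotics and Borel Summability}, Chapman and
Hall/CRC, 2008.

\bibitem{BKUY} G.~van Baalen, D.~Kreimer, D.~Uminsky and K.~Yeats, {\sl The
QED beta-function from global solutions to Dyson-Schwinger equations},
arXiv:0805.0826.

\bibitem{exp} D.~J.~Broadhurst and D.~Kreimer, {\sl Combinatoric explosion of
renormalization tamed by Hopf algebra: 30-loop Pad\'e-Borel resummation},
Phys.\ Lett.\ B475 (2000) 63.

\bibitem{BBLS} S.~T.~Belinschi, M.~Bo\.zejko, F.~Lehner and R.~Speicher, {\sl
The normal distribution is $\boxplus$-infinitely divisible}, Adv.\ Math.\ 226
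(2011) 3677, arXiv:0910.4263.

\bibitem{LMSW} J.~J.~Loeffel, A.~Martin, B.~Simon and A.~S.~Wightman, {\sl
Pad\'e approximants and the anharmonic oscillator}, Phys.\ Lett.\ B30 (1969) 656.

\bibitem{FGL} B.~Fiol, E.~Gijon and U.~Lejarza Alonso, {\sl Schwinger-Dyson
approximants}, arXiv:2511.05665.

\bibitem{Hae} M.~Haensch, {\sl Positivity properties of observables in planar
maximally supersymmetric Yang-Mills theory}, arXiv:2606.30368.

\bibitem{NW} A.~Nijenhuis and H.~S.~Wilf, {\sl The enumeration of connected
graphs and linked diagrams}, J.\ Combin.\ Theory A27 (1979) 356.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v cek, {\sl Bernstein
Functions: Theory and Applications}, 2nd edition, de Gruyter, 2012.

\bibitem{Mur} N.~Muraki, {\sl Monotonic convolution and monotonic
L\'evy-Hin\v cin formula}, preprint, 2000.

\bibitem{BGM} G.~A.~Baker and P.~Graves-Morris, {\sl Pad\'e Approximants},
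2nd edition, Cambridge University Press, 1996.

\bibitem{Sze} G.~Szeg\H o, {\sl Orthogonal Polynomials}, 4th edition,
American Mathematical Society, 1975.

\bibitem{BV} H.~Bercovici and D.~Voiculescu, {\sl Free convolution of measures
with unbounded support}, Indiana Univ.\ Math.\ J.\ 42 (1993) 733.

\end{thebibliography}
\end{document}
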